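# The geography of surfaces whose canonical classes are divisible by $r$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r\ge 3$ be an integer. We prove the sharp Noether inequality for minimal complex surfaces of general type with canonical class divisible by $r$, and we describe the surfaces that attain equality. For simply connected surfaces whose canonical class has divisibility exactly $r$, we determine the set of all limits of the slope $K^2/\chi$. It is the interval $[4r/(r+1),9]$ for odd $r$. For even $r$ it is an interval together with two isolated points, or three if $r=4$. We also show that, in any closed sector strictly between the slopes $4$ and $9$, all but finitely many pairs $(\chi,K^2)$ satisfying the necessary congruences are realized.

## 1 Introduction

A simply connected minimal surface of general type has three basic numerical invariants: the Euler characteristic $\chi$ of its structure sheaf, the number $K^2$, and the divisibility $r$ of its canonical class in integral cohomology. The first two and the parity of $r$ determine the homeomorphism type, and $r$ itself is a differentiable invariant [FM]. It is therefore natural to ask which triples $(\chi,K^2,r)$ occur.

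Without a condition on $r$, the invariants satisfy $2\chi-6\le K^2\le 9\chi$. Horikawa [Ho] classified the surfaces on the lower line. After work of Persson [Pe], Chen [Ch] and others, Roulleau and Urzúa [RU] completed the proof that the slopes of simply connected surfaces are dense in $[2,9]$. Other fundamental groups are treated in [TU] and [Fa].

Surfaces with canonical class divisible by $2$ were studied by Konno [Ko2] and by Persson, Peters and Xiao [PPX]. The latter authors found that the simply connected ones with $K^2<3(\chi-5)$ lie on two lines. Examples of this kind with slope tending to $9$ are given in [RU].

Much less is known for higher divisibility. Catanese [Ca] and Salvetti [Sa] used branched covers to construct homeomorphic surfaces with different divisibilities. Hamilton [Ha] studied the geography problem with prescribed divisibility, mainly for symplectic manifolds. The starting point of the present paper is the work of Murakami [Mu], who classified the surfaces with $K^2=9$, $\chi=5$ and canonical class divisible by $3$.

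We treat every $r\ge3$ and prove four theorems. Put $a=r$ for odd $r$, and $a=r/2$ for even $r$. The first theorem is the inequality
$$K^2\ \ge\ \frac{4a}{a+1}\,(\chi-a-2),$$
together with a description of the extremal surfaces (Theorem 1). It needs no assumption on the fundamental group or on the size of $\chi$, and it is sharp for every $r$. For $r=3$ it reads $K^2\ge3\chi-15$.

The second theorem says that, for even $r$, the simply connected surfaces in a sector along this line lie on at most three lines (Theorem 2). The third realizes all but finitely many admissible pairs with $(4+\varepsilon)\chi\le K^2\le(9-\varepsilon)\chi$ by simply connected surfaces of divisibility exactly $r$ (Theorem 3). The fourth gives the set of limit slopes of such surfaces (Theorem 4):
$$
\begin{array}{ll}
\left[\frac{4r}{r+1},\,9\right] & (r\text{ odd}),\\[4pt]
\left\{\frac{4r}{r+2},\,\frac{4r}{r+1}\right\}\cup\left[\frac{12r}{3r+2},\,9\right] & (r\ge 6\text{ even}),\\[4pt]
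\left\{\frac83,\,3,\,\frac{16}5\right\}\cup\left[\frac{24}7,\,9\right] & (r=4).
\end{array}
$$

For the restrictions we write $K=rL$ and apply the Riemann–Roch theorem to the multiples of $L$ nearest to $K/2$, as in Konno's work on even surfaces and in [Mu]. If the slope is small, one of these multiples has many sections. Apart from some fibrations of small genus, this forces the surface to be a double cover of a rational surface. We then apply adjunction theory to the quotient.

For the constructions we use Hirzebruch's arrangements of elliptic curves [Hi]. The idea of approaching slope $9$ by covers branched along these arrangements, but not along the exceptional curves, comes from [RU]. We move the arrangements to a Kummer surface and take an abelian cover with unequal branching orders, chosen so that the canonical class is divisible by $r$. We then adjust the invariants by Persson's method of imposing singularities on a branch curve [Pe].

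**Notation and Terminology**

Surfaces are complex and projective, and are smooth unless we say otherwise. The integers $r\ge3$ and $a$ are as above. We write $\sim$ for linear equivalence and $\equiv$ for numerical equivalence. A pull-back of a divisor is often denoted by the same letter.

A *pencil* $F$ means a general member of a linear pencil without fixed components. A *rational involution* is an involution whose quotient is a rational surface. For $b>0$ we put
$$\varphi(b)=\frac{K^2}{4}+\frac{K^2}{4b}+b+2 .$$
The inequality above is then $\chi\le\varphi(a)$.

We often use the index theorem in the following form: if $F\not\equiv0$ is nef and $DF=0$, then $D^2\le0$. For Clifford's theorem, Castelnuovo's bound and the general position theorem, see [ACGH, Chapter III].

## 2 Some numerical restrictions

In Sections 2 and 3, $S$ is a minimal surface of general type with $K\equiv rL$ for a divisor $L$, and $d=L^2$. For $D\equiv kL$ the Riemann–Roch theorem gives
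$$\chi\le h^0(D)+h^0(K-D)+\tfrac12k(r-k)d. \tag{1}$$
If $r$ is even, then $d$ is even, by adjunction.

Let $F$ be a pencil with $LF=1$. Then $F$ is irreducible, $dF^2\le1$, and $F^2+r$ is even. Hence
$$d=1\ \text{ if $r$ is odd},\qquad F^2=0\ \text{ if $r$ is even}. \tag{2}$$
In the second case $F$ is a fibre of a fibration of genus $a+1$ over $\mathbb P^1$.

**Lemma 2.1.** *Let $W$ be a rational surface, $N$ a nef $\mathbb Q$-divisor on $W$, and $c>0$. Assume that $NC\ge c$ for every $(-1)$-curve $C$. Then $N+cK_W$ is nef, or $W=\mathbb P^2$, or $W$ is a Hirzebruch surface with a ruling whose fibre $F$ satisfies $NF<2c$. In the first two cases*
$$-K_WN\le \frac{N^2}{2c}+\frac{c}{2}K_W^2 .$$

*Proof.* If $N+cK_W$ is not nef, then by the cone theorem it is negative on a $K_W$-negative extremal ray. This ray is not spanned by a $(-1)$-curve, so $W$ is as stated. The inequality is a rewriting of $(N+cK_W)^2\ge0$. ∎

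**Lemma 2.2.** *Assume that $q(S)=0$ and that $S$ has no rational involution. Let $D\equiv kL$ with $2\le k\le(r+1)/2$, and put $u=h^0(D)$. Put $\eta=kd/12$ if $2k=r+1$, and $\eta=0$ otherwise. Then one of the following holds:*

(a) $u\le k^2d/4+\eta+13/4$;

(b) *there is a pencil $F$ with $u\le kd/(LF)+1$;*

(c) *there is a pencil $F$ with $t=kLF\ge3$ and $u\le (2t-3)k^2d/t^2+2$.*

*Proof.* Assume that (a) fails. If $|D|$ is composed with a pencil, this pencil is rational because $q=0$. Then $D-(u-1)F$ is linearly equivalent to an effective divisor, and intersecting with $L$ gives (b).

Otherwise $|D|$ maps $S$ with degree $e$ onto a surface $\Sigma\subset\mathbb P^{u-1}$ of degree $\delta\ge u-2$. Let $S'$ be a blow-up on which the moving part $|H|$ is free. Then $e\delta=H^2\le DH\le D^2$.

**Case $e=1$.** Put $\rho=\min(r/k,2)\in[1,2]$ and $n=u-3$. The failure of (a) gives $n>(5-\rho)\delta/12$. The genus $g$ of a general member of $|H|$ satisfies
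$$2g-2\ge H^2+\tfrac rk DH\ge(1+\rho)\delta .$$
Castelnuovo's bound for a curve of degree $\delta$ in $\mathbb P^{n+1}$ is $g\le\sum_{i\ge1}\max(\delta-1-in,0)$. Since $4n>\delta$, this sum equals $s(\delta-1)-s(s+1)n/2$ for some $0\le s\le3$. For $s=1,2,3$ it is at most $\delta$, $(3+\rho)\delta/4$ and $(1+\rho)\delta/2$, respectively. Thus $2g\le(1+\rho)\delta$, a contradiction.

**Case $e\ge2$.** Let $W$ be the minimal desingularization of $\Sigma$, and $H_0$ the hyperplane class on $W$. Since $\delta\le D^2/2$, we have $u-1>\delta/2+1$. By Clifford's theorem, $H_0$ is non-special on a general member of $|H_0|$. Hence
$$u-1\le\tfrac12(\delta-K_WH_0).$$
In particular $K_WH_0<0$. So $W$ is ruled, and it is rational because $q=0$.

Our assumption now excludes $e=2$, and $\delta\ge u-2>D^2/4$ excludes $e\ge4$. Thus $e=3$. If $-K_WH_0\le(\delta+9)/2$, then $u\le3\delta/4+13/4$, and (a) holds. By Lemma 2.1 with $c=1$, the surface $\Sigma$ is therefore ruled by lines.

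We may assume that $S'\to W$ is a morphism. Let $F$ be the pull-back of a general line of the ruling. Then $HF=3$ and $t=DF\ge3$. Since $(tH-3D)F=0$, the index theorem gives
$$3t^2\delta\le 6t\,DH-9D^2\le(6t-9)D^2 .$$
As $u\le\delta+2$, we obtain (c). ∎

**Lemma 2.3.** *If $q(S)=0$ and $S$ has no rational involution, then $\chi<\varphi(a)$.*

*Proof.* Suppose first that $r=4$ and that $S$ has a pencil with $LF=1$. This is a fibration $f$ of genus $3$, and it is non-hyperelliptic by our assumption. Such fibrations satisfy $K_f^2\ge3\deg f_*\omega_f$ (see [Ko1]). Hence $K^2\ge3\chi-10$, which implies $\chi<\varphi(2)$. From now on we exclude this case.

Let $k$ be $\lfloor r/2\rfloor$ or $\lceil r/2\rceil$, let $D\equiv kL$, and put $u=h^0(D)$. We claim that
$$u\le \tfrac14k(k+1)d+k+1, \tag{3}$$
with strict inequality if $k\ge2$.

Let $k\ge2$, and apply Lemma 2.2.

- In case (a), use $13/4<kd/6+k+1$.
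- In case (b), the claim is clear unless $k=2$ and $LF=1$. Then $r$ is odd, so $d=1$ by (2), and $u\le3$.
- In case (c), note that $(2t-3)/t^2$ is decreasing for $t\ge3$. For $k=2$ we get $u\le4d/3+2$. For $k\ge3$ we get $u\le(2k-3)d+2$, and $k(k+1)/4-(2k-3)=(k-3)(k-4)/4\ge0$.

Let $k=1$, so that $r=3$, and suppose that $u>d/2+2$. If $|D|$ is composed with a pencil, then $u\le d/(LF)+1$. This forces $LF=1$, hence $d=1$ and $u\le2$, a contradiction. Otherwise $\delta\ge u-2>d/2$, so the map is birational. The argument with Clifford's theorem in Lemma 2.2 then shows that $S$ is ruled. This proves the claim.

Now substitute (3) into (1). For odd $r$ we get $\chi<r(r+1)d/4+r+2=\varphi(r)$. For even $r$ we get
$$\chi<a^2d+ad/2+2a+2\le a^2d+ad+a+2=\varphi(a),$$
because $d\ge2$. ∎

**Lemma 2.4.** *If $q(S)>0$, then $\chi<\varphi(a)$.*

*Proof.* If the Albanese image is a surface, then $K^2\ge4\chi$ by Pardini's theorem [Pa]. Otherwise $S$ has a fibration $f$ of genus $g\geq 2$ over a curve of positive genus. Xiao's inequality $K_f^2\ge(4-4/g)\deg f_*\omega_f$ [X1] then gives $K^2\ge(4-4/g)\chi$. Since $r$ divides $2g-2$, we have $g\ge a+1$. In both cases $K^2\ge4a\chi/(a+1)$. ∎

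## 3 Study of rational involutions

Assume that $S$ has a rational involution, with $s$ isolated fixed points. Blow up these points, and let $\pi:\hat S\to W$ be the quotient map. Its branch curve is the disjoint union of a smooth curve $B$ and of $s$ curves $A_i$ with $A_i^2=-2$.

Put $N=K_W+B/2$. Then $\pi^*N$ is the pull-back of $K$. So $N$ is nef, $N^2=K^2/2$, and $2NC\in r\mathbb Z$ for every divisor $C$ on $W$.

Contract $(-1)$-curves of $N$-degree zero, one at a time, until none is left. Let $W_0$ be the resulting surface, $K_0$ its canonical divisor, and $B_0$ the image of $B$. Then $N$ is the pull-back of $K_0+B_0/2$, which we also denote by $N$. The double cover formula $\chi=2+\Lambda(\Lambda+K_W)/2$, where $2\Lambda\sim B+\sum A_i$, gives
$$\chi=2+\frac{K^2}4-\frac{K_0N}2-\frac s4 . \tag{4}$$
If $W_0$ is a Hirzebruch surface with fibre $F$ and $t=NF$, then $(N+tK_0/2)^2=0$, that is,
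$$-K_0N=N^2/t+2t. \tag{5}$$

**Lemma 3.1.** *We have $-K_0N\le N^2/a+2a$. Equality holds if and only if $W_0$ is a Hirzebruch surface with $NF=a$ for a ruling, or $W_0=\mathbb P^2$ and $N$ has degree $a$ or $2a$.*

*Proof.* Every $(-1)$-curve $C$ on $W_0$ has $NC\ge r/2\ge a/2$. So Lemma 2.1 applies with $c=a/2$, and there are three cases.

Let $W_0=\mathbb P^2$ and $n=\deg N$. The integer $2n/r$ has square $2d$, so it is even. Hence $n$ is a multiple of $a$, and
$$N^2/a+2a+K_0N=(n-a)(n-2a)/a\ge0 .$$

Let $W_0\ne\mathbb P^2$, and let $N+aK_0/2$ be nef. The inequality follows from $K_0^2\le8$. If equality holds, then $W_0$ is a Hirzebruch surface and $N+aK_0/2$ is nef with square zero. It is therefore a multiple of a fibre $F$ of a ruling, and $NF=a$.

Finally let $W_0$ be a Hirzebruch surface with $t=NF<a$. Then $r$ is odd and $t=r/2$. The ruling gives a pencil of $L$-degree $1$ on $S$, so $d=1$ by (2). By (5) we have $-K_0N=2r<5r/2=N^2/a+2a$.

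The converse in the statement on equality follows from (5) and from the computation for $\mathbb P^2$. ∎

Combining these results gives our first theorem.

**Theorem 1.** *Let $S$ be a minimal surface of general type whose canonical class is numerically divisible by $r\ge3$. Then*
$$K^2\ge\frac{4a}{a+1}(\chi-a-2).$$
*Equality holds if and only if $S$ is the minimal resolution of a double cover of a surface $W_0$, branched along a curve $B_0$ with at most simple singularities, where either*

1) *$W_0$ is a Hirzebruch surface, and $B_0$ has degree $2a+4$ on the fibres of a ruling; or*

2) *$W_0=\mathbb P^2$, and $B_0$ has degree $2a+6$ or $4a+6$.*

*For every $r$, equality is attained by simply connected surfaces of divisibility exactly $r$ with arbitrarily large $\chi$.*

*Proof.* The inequality follows from Lemmas 2.3, 2.4 and 3.1 and from (4). If equality holds, then $S$ has a rational involution, $s=0$, and equality holds in Lemma 3.1. The birational morphism from $S$ to the double cover of $W_0$ branched along $B_0$ is crepant. So $B_0$ has at most simple singularities. The converse follows from (4) and Lemma 3.1. Examples are given in Lemma 6.1. ∎

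## 4 Structure theorem for even $r$

In this section $r=2a$, and $S$ is a simply connected minimal surface of general type with $K\sim rL$. We assume that
$$\chi\ \ge\ \frac{K^2}4+\frac{K^2}{6r}+3r=\Big(a^2+\frac a3\Big)d+6a. \tag{6}$$
We need a standard fact on descent.

**Lemma 4.1.** *Let $\pi:X\to V$ be a ramified double cover of smooth surfaces, with involution $\iota$. If $\iota^*D\sim D$, then $D\sim R_1+\pi^*G$ for a divisor $G$ on $V$. Here $R_1$ is a sum of some, possibly none, but not all of the components of the ramification curve.*

*Proof.* Lift $\iota$ to an involution of $\mathcal O(D)$. Along each fixed curve the lift acts by a sign. After changing its sign if necessary, we may assume that not all of these signs are $-1$. Let $R_1$ be the sum of the curves with sign $-1$. The induced action on $\mathcal O(D-R_1)$ is trivial along the fixed locus, so this bundle descends. ∎

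**Lemma 4.2.** *If $S$ has a rational involution, then $\chi=\varphi(a)$ or $\chi=\varphi(2a)$.*

*Proof.* We use the notation of Section 3. Since $\operatorname{Pic}S$ has no torsion, the involution lifts to an involution of $\mathcal O(L)$. As $r$ is even, the induced lift to $\mathcal O(K)$ acts trivially at every fixed point. It differs from the natural lift by a scalar. So the Jacobian determinant of the involution is the same at all fixed points. There is a fixed curve, since otherwise the quotient would be of general type. Hence $s=0$.

Since $\operatorname{Pic}W$ is unimodular, we have $N=aH$ for a divisor $H$, and $\pi^*H\sim2L$. By Lemma 4.1, there is a decomposition $B=B_1+B_2$ into disjoint, possibly empty, curves with
$$B_1=B_2=H\quad\text{in }\operatorname{Pic}W/2\operatorname{Pic}W. \tag{7}$$

Let $B_i'$ be the image of $B_i$ in $W_0$. Write $B_i=B_i'-\sum_jm_{ij}e_j$, where the $e_j$ are the total transforms of the exceptional curves. From $B\sim2(aH-K_W)$ we get $m_{1j}+m_{2j}=2$. By (7) both numbers are even, so $m_{1j}m_{2j}\le0$. Thus $B_1'B_2'\le B_1B_2=0$. Since $B_1'$ and $B_2'$ have no common component, they are disjoint.

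We now work on $W_0$, where $H^2=2d$. By (4) and (6),
$$-K_0H\ge H^2/3+10. \tag{8}$$
Contracting a $(-1)$-curve of $H$-degree at most $1$ does not decrease $-K_0H-H^2/3$. Contract such curves as long as possible, and apply Lemma 2.1 with $c=3/2$. Since $10>27/4$, we find that $W_0$ has a ruling whose general fibre $F$ satisfies $HF=1$ or $2$. If this ruling has no reducible fibre, then (4) and (5) give $\chi=\varphi(aHF)$, as required.

Suppose that there is a reducible fibre. By the choice of $W_0$, the divisor $K_0+H$ is non-negative on every component of a reducible fibre. Hence $HF=2$, and $K_0+H$ has degree zero on all components of fibres. Thus
$$K_0\equiv cF-H,\qquad B_0\equiv2(a+1)H-2cF$$
for some $c$. A $(-1)$-curve in a fibre has $H$-degree $1$. So by (7) both $B_1'$ and $B_2'$ are non-zero. As they are disjoint, one of them, say $\Gamma$, has $\Gamma^2\le0$. Put $b=\Gamma F$ and $y=\Gamma H$.

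No connected component $\Gamma'$ of $\Gamma$ lies in a fibre. Indeed, we would then have $0\ge\Gamma'^2=\Gamma'B_0=2(a+1)\Gamma'H\ge0$, contradicting the index theorem. So $\Gamma$ has at most $b$ connected components, and $b\ge2$ by (7). The relation $\Gamma B_0=\Gamma^2\le0$ and the adjunction formula give
$$0\le y\le\frac{cb}{a+1}\le \frac{cb}{2},\qquad \Gamma^2\ge-K_0\Gamma-2b=y-(c+2)b .$$
Since $(2\Gamma-bH)F=0$, we obtain
$$b^2H^2\le4by-4\Gamma^2\le4(b-1)y+4(c+2)b\le 2cb(b+1)+8b .$$
Hence $H^2\le3c+4$, and $-K_0H=H^2-2c\le H^2/3+8/3$. This contradicts (8). ∎

**Lemma 4.3.** *If $S$ has no rational involution, then either $r=4$ and $K^2=3\chi-10$, or $r=6$ and $7K^2=24\chi-96$.*

*Proof.* By (1) and (6),
$$h^0(aL)\ge\Big(\frac14+\frac1{6a}\Big)a^2d+3a .$$
Apply Lemma 2.2 with $k=a$. Case (a) is impossible. Case (b) gives $LF=1$ and $a\le3$. In case (c), the function $(2t-3)/t^2$ takes the values $1/3$, $5/16$, $7/25$ at $t=3,4,5$, and is at most $1/4$ for $t\ge6$. Since $a$ divides $t$, only $t=a=3$ and $t=a=4$ remain.

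So $a\le4$, and there is a non-hyperelliptic fibration $f:S\to\mathbb P^1$ of genus $a+1$ with $LF=1$. For a general fibre $F$, put $L_F=L|_F$ and $\rho_k=h^0(F,kL_F)$.

**Step 1.** We prove two estimates:
$$h^0(kL)\le kd-\frac{k(d-2)}{r+2}+1\quad\text{if }\rho_k\le1, \tag{9}$$
$$h^0(kL)\le(2k-\nu)d+2\quad\text{if }\rho_k=2. \tag{10}$$
Here $\nu\ge3$ is the degree of the moving part of $|kL_F|$.

Let $C$ be an irreducible curve with $b=CF>0$. From $(C-bL)^2\le0$ and $C^2+rLC\ge-2$ we get
$$LC\ge\frac{b^2d-2}{2b+r}\ge\frac{b(d-2)}{r+2}.$$
If $\rho_k=1$ and $h^0(kL)=n+1>0$, then $kL\sim nF+Z$ with $Z$ effective and $ZF=k$. Intersecting with $L$ gives (9).

If $\rho_k=2$, write $f_*\mathcal O(kL)=\mathcal O(n_1)\oplus\mathcal O(n_2)$ with $n_2\le n_1\le kd$. The estimate is clear if $n_2<0$. Otherwise the free moving part $H$ of $|kL|$ on a blow-up has $HF=\nu$, $H^2=\nu(n_1+n_2)$ and $LH\le kd$. Now $(H-\nu L)^2\le0$ gives (10).

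**Step 2.** We show that $a\le 3$, and that $L_F\sim P$ for a point $P$ with $h^0(F,3P)=2$. Each upper bound for $\chi$ below comes from (1), (9) and (10), and contradicts (6).

Let $a=2$. If $\rho_1=0$, then $\rho_3=1$ and $\chi\le9d/2+1$. So $L_F\sim P$, and $3P\sim K_F-P$ moves in a pencil.

Let $a=3$. If $\rho_3\le1$, then $\chi\le39d/4+7/2$. So $|3L_F|$ is a $g^1_3$. It is the only one, since its double is canonical. We have $\rho_2\le1$ and $\rho_4\le2$. If the moving part of $|4L_F|$ is not a $g^1_3$, then $\chi\le(2d+1)+(4d+2)+4d$. Hence $4L_F\sim3L_F+P$.

Let $a=4$. If $\rho_3\le1$, then $\rho_5\le2$ and
$$\chi\le(27d/10+8/5)+(7d+2)+15d/2=86d/5+18/5 .$$
So $|3L_F|$ is the unique $g^1_3$. We have $\rho_4\le2$. If the moving part of $|4L_F|$ is not a $g^1_3$, then $\chi\le16d+4$. Hence $L_F\sim P$ and $K_F\sim8P$. There is a function with polar divisor $3P$, and its cube contradicts $h^0(9P)=h^0(8P)=5$. So $a=4$ does not occur.

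**Step 3.** Contract the $(-2)$-curves in the fibres. This changes neither $K^2$ nor $\chi$. The divisor $L$ descends to a relatively ample Cartier divisor of degree one. So all fibres $F_t$ become integral Gorenstein curves.

The line bundle $f_*\mathcal O(L)$ defines a section $E$ of $f$. It meets each $F_t$ at a smooth point $P_t$, and $K_{F_t}\sim2aP_t$. Put $e=-E^2$. By adjunction, $K_f\sim rE+(r+1)eF$. Hence
$$K^2+8a=K_f^2=r(r+2)e. \tag{11}$$

We claim that $3$ is a non-gap at $P_t$ for every $t$. Take a local basis $1,x$ of $f_*\mathcal O(3E)$ near a point $t=0$. Then $x|_{F_0}$ is non-constant, so its pole has order $2$ or $3$. Suppose that the order is $2$. If $v$ is a local equation of $E$, then
$$x=v^{-2}\big(\gamma(t)/v+h(t,v)\big),\qquad\gamma(0)=0,\quad\gamma\ne0,\quad h(0,0)\ne0 .$$
Let $\omega=v^{2a}w(t,v)\,dv$ be a relative form with divisor $2aE$ near $F_0$. On a nearby smooth fibre, $x^a\omega$ has its only pole at $P_t$. Its residue there is
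$$a\gamma(t)\, h(t,0)^{a-1}w(t,0)+O(\gamma(t)^2),$$
which is non-zero for small $t\neq0$. This contradicts the residue theorem, and proves the claim.

There are $a+1$ gaps at $P_t$, and $2a+1$ is one of them. So on every fibre the gaps are $1,2,5$ if $a=2$, and $1,2,4,7$ if $a=3$. Filter $f_*\omega_f$ by the order of vanishing along $E$. Since the gaps are constant, the graded pieces are the bundles $\omega_f(-(j-1)E)|_E$, of degree $je$, where $j$ runs over the gaps. Thus $\chi+a=\deg f_*\omega_f$ equals $8e$ if $a=2$, and $14e$ if $a=3$. With (11), this gives the assertion. ∎

The last two lemmas prove the following theorem. Its counterpart for $r=2$ is due to Persson, Peters and Xiao [PPX].

**Theorem 2.** *Let $r\ge4$ be even, and let $S$ be a simply connected minimal surface of general type whose canonical class is divisible by $r$. Assume that $\chi\ge K^2/4+K^2/(6r)+3r$. Then*
$$K^2=\frac{4r}{r+2}\Big(\chi-\frac r2-2\Big)\qquad\text{or}\qquad K^2=\frac{4r}{r+1}(\chi-r-2),$$
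*unless $r=4$ and $K^2=3\chi-10$, or $r=6$ and $7K^2=24\chi-96$.*

## 5 Surfaces with slope between 4 and 9

Call a pair of positive integers $(x,y)$ *admissible* if

- $r^2\mid y$, when $r$ is odd;
- $2r^2\mid y$ and $16\mid y-8x$, when $r$ is even.

The pair $(\chi,K^2)$ of a surface of general type with $K\sim rL$ is admissible, by adjunction and Rokhlin's theorem. Such a surface has no $(-1)$-curve, so minimality will be automatic.

Consider a double cover of a surface $V$, branched along $B\in|2M|$. If $B$ is smooth, its invariants $(\chi,K^2)$ are
$$\big(2\chi(\mathcal O_V)+\tfrac12M(M+K_V),\ 2(K_V+M)^2\big). \tag{12}$$
We allow $B$ to have the following singular points:

- *type* $\mathrm I_k$, for $k=1,2$: an ordinary point of multiplicity $2kr+2$;
- *type* $\mathrm{II}$, for odd $r$ only: $r+2$ smooth branches, pairwise simply tangent.

Their effect is computed by the canonical resolution [BHPV, V.22]. For type II the successive multiplicities are $r+2$ and $r+3$, and one $(-1)$-curve is contracted afterwards. In the minimal resolution a single curve $C$ lies over each singular point, with the following data.

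| Type | $C^2$ | Subtracted from $K$ | Subtracted from $(\chi,K^2)$ |
|---|---|---|---|
| $\mathrm I_k$ | $-2$ | $krC$ | $v_k=\big(kr(kr+1)/2,\ 2k^2r^2\big)$ |
| $\mathrm{II}$ | $-1$ | $rC$ | $v_0=\big((r+1)^2/4,\ r^2\big)$ |

In particular, these singular points preserve divisibility by $r$.

Call a divisor $A$ *good* if $|A|$ is free and defines a birational morphism onto its image. The sum of a good divisor and a free divisor is good. The first part of the next lemma is a classical argument; compare [No].

**Lemma 5.1.** *Let $A$ be a good divisor on a surface $V$.*

1) *Let $\Delta\subset V$ be a curve, possibly empty, and let $C\in|A|$ be general. Then a meridian of $C$ is central in $\pi_1(V\setminus(C\cup\Delta))$.*

2) *If $s\le h^0(A)-3$, there are $s$ points of $V$ such that $\mathcal I_T(A)$ is globally generated for every subset $T$ of them.*

*Proof.* 1) Let $U$ be a tubular neighbourhood of $C$ that meets $\Delta$ in fibres. Then $U\setminus(C\cup\Delta)$ is an oriented bundle of punctured discs, so the meridian is central in its fundamental group. A general $C'\in|A|$ near $C$ lies in $U$. By the Lefschetz theorem [FL, Theorem 1.1], $\pi_1(C'\setminus(C\cup\Delta))$ surjects onto $\pi_1(V\setminus(C\cup\Delta))$. The assertion follows.

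2) Put $n=h^0(A)-1$. The preimage of a general linear subspace of codimension $2$ in $\mathbb P^n$ is a reduced set of at least $n-1$ points. By the general position theorem, any $n-1$ of them have independent images. So a subset of at most $n-2$ of these points is the scheme-theoretic preimage of its span. ∎

We shall use part 1) as follows. Let $Y\to V$ be a Galois cover with group $G$, where $Y$ is normal and $V$ is simply connected. Let $\Gamma$ be the group of all lifts of elements of $G$ to the universal cover of $Y$. Then $\Gamma$ is generated by meridians of the branch curve, and the stabilizer in $\Gamma$ of any point injects into $G$. The surface $Y$ is simply connected exactly when $\Gamma=G$.

For example, let $M$ be good and let $B\in|2M|$ be general. Then the double cover branched along $B$ is simply connected. The pull-back of $M$ to it is again good, because the tautological section separates the two sheets.

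**Lemma 5.2.** *There is a K3 surface $Z$ with four elliptic pencils $|F_j|$ having the following property. Let $n$ be even and $N=n^2/2$. Then there are curves $D_j$, each consisting of $N$ smooth members of $|F_j|$, such that the singular points of $\sum D_j$ are exactly $2N^2$ ordinary quadruple points.*

*Proof.* Let $\zeta$ be a primitive cube root of unity, and $T=\mathbb C/\mathbb Z[\zeta]$. Following [Hi], consider the homomorphisms $u_j:T^2\to T$ given by $x$, $y$, $x-y$ and $x+\zeta y$. Any two of them define an automorphism of $T^2$. Their kernels contain $13$ of the $16$ two-torsion points. Let $p$ be one of the other three.

The curve $\{z: nu_j(z)=u_j(p)\}$ consists of $n^2$ fibres of $u_j$. Any two of these four curves meet transversally, exactly in the $n^4$ points with $nz=p$. The curves contain no two-torsion point, and $-1$ permutes their components freely. Take for $Z$ the Kummer surface of $T^2$, and for $D_j$ the images of these curves. ∎

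Fix a very ample divisor $H$ on $Z$ such that every $H-F_j$ is very ample. Put $w=2r-3$, and let $m$ be a positive multiple of $rw$. Put
$$(w_1,w_2,w_3,w_4)=(1,1,1,w),\qquad m_j=m/w_j .$$
Take $n$ divisible by $2rm$, so that $rm\mid N$. Choose general curves $C_j\in|rmH|$, and put
$$G_j=w_j\big(\tfrac NmF_j+rH\big).$$
Then $D_j+C_j\sim m_jG_j$, and $G_j$ is divisible by $r$.

Let $\tilde Z$ be the blow-up of $Z$ at the quadruple points, and $E$ its exceptional divisor. Let $\tilde D_j=D_j-E$ and $B_j=\tilde D_j+C_j$. For $j=2,3,4$ there is a rational function $f_j$ on $\tilde Z$ with divisor $B_j-B_1-m_j(G_j-w_jG_1)$.

Let $\bar Y$ be the normalization of $\tilde Z$ in the field generated by the three roots $f_j^{1/m_j}$. It is a Galois cover with group
$$G=\mathbb Z/m\times\mathbb Z/m\times\mathbb Z/m_4 .$$
It is branched exactly along $\sum B_j$. The monodromies around $B_2,B_3,B_4$ are the standard generators, and the monodromy around $B_1$ is $(-1,-1,-1)$.

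Any two of the four inertia groups intersect trivially. So $\bar Y$ is singular only over the points of $\tilde D_j\cap C_j$, where it has the form $z^{m_j}=xy$. The reduced preimage $R_j$ of $B_j$ is a Cartier divisor. Let $Y$ be the minimal resolution of $\bar Y$.

**Proposition 1.** *The surface $Y$ is simply connected, and $K_Y$ is effective and divisible by $r$. For fixed $m$, and with $\sigma=\sum m_j^{-2}$, we have*
$$K_Y^2=2|G|(3-\sigma)N^2+O(N),\qquad 12\chi(\mathcal O_Y)=2|G|(4-\sigma)N^2+O(N).$$
*Moreover, $Y$ has a good divisor $A$ with $A\equiv\frac wm(NH-E)+rwH$ and $h^0(A)\ge(N/m)^2$.*

*Proof.* Let $\Gamma$ be the group defined after Lemma 5.1 for the cover $\bar Y\to\tilde Z$. The meridian $c_j$ of $C_j$ is central in $\Gamma$ and has order $m_j$.

Each component of $\tilde D_j$ meets $C_j$. At a point of intersection, the two meridians lie in one stabilizer and have the same image in $G$. So they are equal in $\Gamma$. Thus the $c_j$ generate $\Gamma$.

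A component of $E$ is a sphere that meets each $B_j$ once, so $c_1c_2c_3c_4=1$. Hence $|\Gamma|\le m^2m_4=|G|$. So $\bar Y$ is simply connected. Since it has only rational double points, the same holds for $Y$.

Put $R=R_1-G_1$. By construction, $mR\sim-E$ and $R_j\sim w_jR+G_j$. Therefore
$$K_Y\sim E+\sum(m_j-1)R_j\sim(3m-2r)R+\sum(m_j-1)G_j ,$$
which is effective and divisible by $r$.

On $\tilde Z$ we have $E^2=\tilde D_j^2=-E\tilde D_j=-2N^2$, and the $\tilde D_j$ are disjoint. So $E+\sum(1-1/m_j)B_j$ has square $2(3-\sigma)N^2+O(N)$. This gives $K_Y^2$. The components of the $\tilde D_j$ are elliptic curves, and the branch curve has $O(N)$ nodes. So $c_2(Y)=2|G|N^2+O(N)$, and Noether's formula gives $\chi(\mathcal O_Y)$.

Finally put $A_0=R+(N/m+r)H$ and $A=wA_0$. Then
$$w_jA_0\sim R_j+w_j\tfrac Nm(H-F_j).$$
The curves $R_1,R_2,R_3$ have no common point, so $|A_0|$ is free. The system $|A|$ contains each of
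$$wR_1,\quad (w-1)R_1+R_2,\quad (w-1)R_1+R_3,\quad R_4$$
plus the pull-back of a very ample system on $Z$. So the ratios of its sections generate a field containing $\mathbb C(Z)$ and the three roots $f_j^{1/m_j}$. Hence $A$ is good. By the Riemann–Roch theorem on $Z$, we have $h^0(A)\ge h^0(Z,\frac Nm(H-F_1))\ge(N/m)^2$. ∎

Next we take two double covers. The first adjusts $\chi$ modulo $r$, and the second adjusts the slope. Let $N$ be large, and let $0\le i<r$ and $h\ge0$ be integers.

Blow up $i$ points of $Y$, chosen for $A$ as in Lemma 5.1. Let $Y'$ be the resulting surface and $\Theta$ the exceptional divisor. Then $|A-\Theta|$ is free. Put
$$M_1=rA-2\Theta,\qquad M_2=5rM_1+\big(rA-(r-1)\Theta\big)+rhH .$$
Let $V$ be the double cover of $Y'$ branched along a general member of $|2M_1|$. Let $A_1$ and $M$ be the pull-backs of $M_1$ and $M_2$ to $V$. Then:

- $V$ is simply connected, $A_1$ is good, and $h^0(A_1)\ge(N/m)^2$;
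- $M-5rA_1$ is free;
- $K_V+M\sim rL'$ for a divisor $L'$;
- $\chi(\mathcal O_V)+i$ does not depend on $i$.

Denote by $v(N,h,i)$ the pair (12) for these $V$ and $M$.

**Lemma 5.3.** *Let $n_1\ge1$ and $n_2\ge0$ be integers with $n_1+n_2+4\le(N/m)^2$. Let $n_0\in\{0,1\}$, with $n_0=0$ if $r$ is even. Then there is a simply connected surface of divisibility exactly $r$ with*
$$(\chi,K^2)=v(N,h,i)-n_0v_0-n_1v_1-n_2v_2 .$$

*Proof.* Choose $n_0+n_1+n_2$ points of $V$ for $A_1$ as in Lemma 5.1. Define an ideal sheaf $\mathcal J$ as follows. At $n_k$ of the points it is $\mathfrak m^{2kr+2}$, for $k=1,2$. At the remaining point, if there is one, it is $((x)+\mathfrak m^2)^{r+2}$, where $x$ is a section of $A_1$ vanishing simply there.

Then $\mathcal J((6r+6)A_1)$ is globally generated, and $6r+6<10r$. Let $V'$ be the blow-up of the points, followed if $n_0=1$ by the blow-up of the direction $x=0$. On $V'$, the sections of $\mathcal J(2M)$ give a free system with birational morphism. A general member $B'$ is smooth, connected and transversal to the exceptional curves. So its image in $V$ has $n_k$ points of type $\mathrm I_k$, has $n_0$ points of type II, and has no other singular point.

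Let $S$ be the minimal resolution of the corresponding double cover of $V$. It has the stated invariants, and $K_S$ is divisible by $r$.

The branch curve on $V'$ is $B'$, together with the exceptional $(-2)$-curve if $n_0=1$. The last exceptional curve meets this $(-2)$-curve once, and meets $B'$ in $r+2$ points. So the meridian of the $(-2)$-curve is a power of the central meridian of $B'$. Hence $\Gamma$ has order $2$, and $S$ is simply connected.

If $n_0=1$, then $S$ contains a curve $C$ with $K_SC=r$, so the divisibility is $r$. Let $n_0=0$. Then $\pi:S\to V'$ is a double cover with connected branch curve. We have $K_S\sim r\pi^*L''$, where $L''$ has degree $1$ on the exceptional curve over a point of type $\mathrm I_1$. So the divisibility of $\pi^*L''$ is $1$ or $2$. If $\pi^*L''\sim2D$, then $D$ is a pull-back by Lemma 4.1. Then $L''$ is numerically even, which is false. ∎

**Theorem 3.** *Let $r\ge3$ and $\varepsilon>0$. All but finitely many admissible pairs $(x,y)$ with*
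$$(4+\varepsilon)x\le y\le(9-\varepsilon)x$$
*are the invariants $(\chi,K^2)$ of a simply connected minimal surface of general type whose canonical class has divisibility exactly $r$.*

*Proof.* We first treat the congruences. For a pair of integers $(x,y)$ with $2r^2\mid y$, put
$$\psi(x,y)=x-\frac{r(r+1)}2\cdot\frac y{2r^2}\ \in\ \mathbb Z/r .$$
Since $4v_1-v_2=(r,0)$, the kernel of $\psi$ is $\mathbb Zv_1+\mathbb Zv_2$. From (12) and $K_V+M\sim rL'$ we get, in $\mathbb Z/r$,
$$\psi(v(N,h,i))=2\chi(\mathcal O_V)-\tfrac r2L'(L'+K_V)=2\chi(\mathcal O_V).$$
As $i$ varies, this takes every value in $2(\mathbb Z/r)$.

Let $(x,y)$ be admissible. If $r$ is even, then $\psi(x,y)$ is even, and we put $n_0=0$. If $r$ is odd, we let $n_0\in\{0,1\}$ be the parity of $y/r^2$. In both cases, for all large $N$ and all $h$, there is an $i$ such that
$$v(N,h,i)-(x,y)-n_0v_0=n_1v_1+n_2v_2\quad\text{with }n_1,n_2\in\mathbb Z. \tag{13}$$

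It remains to bring $n_1$ and $n_2$ into the range of Lemma 5.3. Computing on $Y'$, the two coordinates of $v(N,h,i)$ are
$$4\chi(\mathcal O_Y)+M_1(M_1+K_{Y'})+M_2(M_2+M_1+K_{Y'})\quad\text{and}\quad4(K_{Y'}+M_1+M_2)^2 .$$
So, for fixed $m$ and bounded $h/N$,
$$v(N,h,i)=N^2Q_m(h/N)+O(N),$$
where $Q_m$ is a pair of quadratic polynomials independent of $i$. The first coordinate of $Q_m$ is positive on $[0,\infty)$, because $M_1$ and $M_2$ are nef and $K_{Y'}$ is effective.

The slope of $Q_m(\lambda)$ tends to $4$ as $\lambda\to\infty$. By Proposition 1, the limits of $A^2/(|G|N^2)$ and $AK_Y/(|G|N^2)$ as $N\to\infty$ are $O(1/m)$. Hence the slope of $Q_m(0)$ tends to $9$ as $m\to\infty$.

Fix $m$ and $\lambda_0$ such that the slopes of $Q_m$ on $[0,\lambda_0]$ cover $I=[4+\varepsilon/2,\,9-\varepsilon/2]$. Let $\kappa$ be the maximum of the first coordinate of $Q_m$ on $[0,\lambda_0]$. Fix $\delta>0$ so small that $4\delta\kappa<m^{-2}$, and that
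$$(x',y')=(x,y)+\delta x(v_1+v_2)$$
has slope in $I$ for every $(x,y)$ in our sector.

We can then write $(x',y')=\nu^2Q_m(\lambda)$ with $\lambda\in[0,\lambda_0]$ and $\nu>0$. We have $x\le\kappa\nu^2$. The ratio of consecutive allowed values of $N$ tends to $1$. So, as $x\to\infty$, we can choose $N$ with $N/\nu\to1$. Put $h=\lfloor\lambda N\rfloor$. Then $v(N,h,i)=(x',y')+o(x)$, uniformly in the sector and in $i$.

Thus in (13) both $n_1$ and $n_2$ equal $\delta x+o(x)$. For large $x$ they are positive and satisfy $n_1+n_2+4\le4\delta\kappa N^2<(N/m)^2$. Lemma 5.3 now gives the required surface. It is minimal with $K^2>0$ and $\chi>1$, so it is of general type. ∎

*Remark 1.* Let $r_1,\dots,r_n\ge3$ be distinct integers of the same parity. Consider the pairs in the sector that are admissible for every $r_i$. All but finitely many of them are realized by $n$ simply connected surfaces of divisibilities exactly $r_1,\dots,r_n$. These surfaces are homeomorphic by Freedman's theorem, and pairwise non-diffeomorphic by [FM].

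## 6 Small slopes and the set of limit slopes

Let $\Lambda_r$ be the set of limits of $K^2/\chi$ along sequences of simply connected minimal surfaces of general type, of divisibility exactly $r$, with $\chi\to\infty$. It is a closed set, and by Theorem 3 it contains $[4,9]$.

To go below $4$ we use fibrations over $\mathbb P^1$. If such a fibration has a section and a simply connected fibre, then its total space is simply connected (see [X2]).

Let $b$ and $j$ be positive integers with $2b=jr$. Let $s$ be a large integer prime to $j$, and put $e=2rs+4$. Consider the Hirzebruch surface of degree $e$, with negative section $\Delta$, base coordinate $t$, and fibre coordinate $x$ on the complement of $\Delta$. Let $B$ be the curve
$$x^{2b+3}+\alpha(t)x^{\mu}+P(t)^{\nu}\beta(t)=0 .$$
Here $P$ is a binary form with $n$ simple roots, and $\nu n<(2b+3)e$. The forms $\alpha$ and $\beta$ have degrees $(2b+3-\mu)e$ and $(2b+3)e-\nu n$. They are general among the forms vanishing at a fixed point $t_0$ with $P(t_0)\ne0$. We use three choices:

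- (A) $n=0$ and $\alpha=0$;
- (B) $b\ge3r/2$ and $\mu=\nu=2r+2$;
- (C) $r$ odd, $b=r$, $\mu=r+2$ and $\nu=2r+4$.

The curve $B$ is disjoint from $\Delta$. By Bertini's theorem, its only singular points are the $n$ points $x=P=0$. They have type $\mathrm I_1$ in case (B), and type II in case (C).

Let $S$ be the minimal resolution of the double cover branched along $\Delta+B$. The reduced preimage $R$ of $\Delta$ is a section of the induced fibration. The fibre over $t_0$ is the curve $z^2=x^{2b+3}$, which is homeomorphic to a sphere. So $S$ is simply connected.

If $C_1,\dots,C_n$ are the exceptional curves and $F$ is a fibre, then
$$K\sim2bR+(be+rs)F-r\sum C_i,\qquad KR=rs,\qquad KF=jr .$$
So the divisibility of $K$ is exactly $r$. The invariants are
$$(\chi,K^2)=\Big(\tfrac12(b+1)^2e-b,\ \ 2b(b+1)e-8b\Big)-nv, \tag{14}$$
where $v=v_1$ in case (B) and $v=v_0$ in case (C). Case (A) gives the following lemma.

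**Lemma 6.1.** *Let $b$ be a positive multiple of $a$. There are simply connected minimal surfaces of general type, of divisibility exactly $r$, with $\chi=\varphi(b)$ and with $\chi$ arbitrarily large. In particular $4b/(b+1)\in\Lambda_r$.*

**Lemma 6.2.** *Let $b$ be as in case (B) or (C). Then $\Lambda_r$ contains the interval $\left[\frac{4b}{b+1},\frac{4(b+r)}{b+r+1}\right]$.*

*Proof.* Let $e\to\infty$ and $n/e\to\tau$, where $0\le\tau\le(2b+3)/\nu$. By (14), the quantity $4\chi/K^2-1$ tends to
$$\theta(\tau)=\frac{2(b+1)-p\tau}{2b(b+1)-p'\tau},$$
provided that the denominator is positive. Here $(p,p')=(2r,2r^2)$ in case (B), and $(p,p')=(2r+1,r^2)$ in case (C).

We have $\theta(0)=1/b$ and $\theta(\tau_0)=1/(b+r)$, where
$$\tau_0=\frac{b+1}b\ \text{ in case (B)},\qquad\tau_0=\frac{2(r+1)}{3r+2}\ \text{ in case (C)} .$$
The denominator of $\theta$ is positive on $[0,\tau_0]$. Moreover $\tau_0<(2b+3)/\nu$. In case (B) this follows from $b(2b+3)>3r(b+1)$. In case (C) it follows from $4(r+1)(r+2)<(2r+3)(3r+2)$. The assertion now follows from the continuity of $\theta$. ∎

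**Theorem 4.** *Let $r\ge3$. The set $\Lambda_r$ of limit slopes of simply connected minimal surfaces of general type whose canonical classes have divisibility exactly $r$ is as follows.*

1) *If $r$ is odd, then $\Lambda_r=\left[\frac{4r}{r+1},9\right]$.*

2) *If $r\ge6$ is even, then $\Lambda_r=\left\{\frac{4r}{r+2},\frac{4r}{r+1}\right\}\cup\left[\frac{12r}{3r+2},9\right]$.*

3) *If $r=4$, then $\Lambda_4=\left\{\frac83,3,\frac{16}5\right\}\cup\left[\frac{24}7,9\right]$.*

*Proof.* Theorems 1 and 2 and the Bogomolov–Miyaoka–Yau inequality show that $\Lambda_r$ is contained in the stated set. For $r=6$, note that the additional line in Theorem 2 has slope $24/7=4r/(r+1)$.

For the converse, apply Lemma 6.2 with $b=r,2r,3r,\dots$ if $r$ is odd, and with $b=3r/2,5r/2,\dots$ if $r$ is even. Together with Theorem 3, this gives the intervals. For even $r$, Lemma 6.1 with $b=r/2$ and $b=r$ gives two isolated points.

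It remains to show that $3\in\Lambda_4$. Let $e$ be a positive integer congruent to $2$ modulo $4$, and let $\alpha$ be a binary form of degree $12e$ with simple roots. Consider the cyclic triple cover $y^3=x^4+\alpha(t)$ of the Hirzebruch surface of degree $3e$. It is smooth, and the reduced preimage $R$ of the negative section is a section with $R^2=-e$.

The singular fibres are the $12e$ curves $y^3=x^4$, so the surface is simply connected and has $c_2=72e-8$. We have $K\sim4R+(5e-2)F$ and $KF=4$, so the divisibility is $4$. Finally $K^2=24e-16$ and $\chi=8e-2$, so the slope tends to $3$. ∎

*Remark 2.* Theorem 4 describes all limit slopes. It does not decide which individual pairs $(\chi,K^2)$ occur outside the sectors of Theorem 3, or which finitely many pairs may be missing inside them.

## References

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.

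[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[Ca] F. Catanese, Connected components of moduli spaces, *J. Differential Geom.* 24 (1986).

[Ch] Z. Chen, On the geography of surfaces. Simply connected minimal surfaces with positive index, *Math. Ann.* 277 (1987).

[Fa] M. Falla Luza, The geography of Chern slopes with prescribed fundamental group, arXiv:2608.25306.

[FL] W. Fulton, R. Lazarsfeld, Connectivity and its applications in algebraic geometry, Lecture Notes in Math. 862, Springer, 1981.

[FM] R. Friedman, J. Morgan, Algebraic surfaces and Seiberg–Witten invariants, *J. Algebraic Geom.* 6 (1997).

[Ha] M. J. D. Hamilton, On the geography of symplectic 4-manifolds with divisible canonical class, arXiv:0901.2734.

[Hi] F. Hirzebruch, Chern numbers of algebraic surfaces: an example, *Math. Ann.* 266 (1984).

[Ho] E. Horikawa, Algebraic surfaces of general type with small $c_1^2$, I, *Ann. of Math.* 104 (1976).

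[Ko1] K. Konno, Non-hyperelliptic fibrations of small genus and certain irregular canonical surfaces, *Ann. Scuola Norm. Sup. Pisa* 20 (1993).

[Ko2] K. Konno, Even canonical surfaces with small $K^2$, II, *Rend. Sem. Mat. Univ. Padova* 93 (1995).

[Mu] M. Murakami, Surfaces with $c_1^2=9$ and $\chi=5$ whose canonical classes are divisible by $3$, arXiv preprint, 2020.

[No] M. Nori, Zariski's conjecture and related problems, *Ann. Sci. École Norm. Sup.* 16 (1983).

[Pa] R. Pardini, The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension, *Invent. Math.* 159 (2005).

[Pe] U. Persson, Chern invariants of surfaces of general type, *Compositio Math.* 43 (1981).

[PPX] U. Persson, C. Peters, G. Xiao, Geography of spin surfaces, *Topology* 35 (1996).

[RU] X. Roulleau, G. Urzúa, Chern slopes of simply connected complex surfaces of general type are dense in $[2,3]$, *Ann. of Math.* 182 (2015).

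[Sa] M. Salvetti, On the number of non-equivalent differentiable structures on 4-manifolds, *Manuscripta Math.* 63 (1989).

[TU] S. Troncoso, G. Urzúa, Savage surfaces, *J. Eur. Math. Soc.* 25 (2023).

[X1] G. Xiao, Fibered algebraic surfaces with low slope, *Math. Ann.* 276 (1987).

[X2] G. Xiao, $\pi_1$ of elliptic and hyperelliptic surfaces, *Internat. J. Math.* 2 (1991).
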